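\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\INV}{\mathrm{INV}}
\newcommand{\DINV}{\mathrm{DINV}}
\newcommand{\TINV}{\mathrm{TINV}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\arm}{\mathrm{arm}}
\newcommand{\leg}{\mathrm{leg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\begin{center}
{\LARGE\bf Mahonian statistics and Johnson statistics\\[2mm]
for rational $q$-Catalan numbers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\noindent{\bf Abstract.}
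For coprime positive integers $a$ and $b$, the rational $q$-Catalan number is
$\Cat(a,b)_q=\frac{1}{[a+b]_q}\binom{a+b}{a}_q$.
Armstrong conjectured that, for fixed $a$, each of its coefficients is weakly
increasing in $b$. We prove this conjecture by showing that the statistic
$\DINV$ on rational Dyck paths is equidistributed, jointly with area, with a
statistic that does not depend on $b$.
We then study the stronger conjecture that the root lattice of type $A_{a-1}$
carries a Johnson statistic, which was known for $a\le 20$.
We prove it for all prime powers $a$ and for all sufficiently large $a$.
For every $a$ we prove it with a longer period.

\section{Introduction}
\subsection{Mahonian statistics on restricted sets}
We write $[n]_q=1+q+\cdots+q^{n-1}$, and we use $[n]_q!$ and $\binom nk_q$ for
the usual $q$-factorials and $q$-binomial coefficients.
The number of inversions of a word $w$ is denoted by $\INV(w)$.
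Over the rearrangements of a multiset, $\INV$ is distributed as a
$q$-multinomial coefficient, and so are the other Mahonian statistics.

Liu \cite{Liu} sorted these rearrangements by their \emph{tail permutation},
the order in which the letters make their last appearances.
He showed that the classical Mahonian bijections keep an increasing tail
permutation, and in this way he carried the classical equidistributions over
to set partitions.
Our argument resembles that work in two ways. One is the method of restricting an
equidistribution to a subset cut out by an invariant. The other is the
sorting of words by last occurrences.

We work with statistics on integer partitions.
A partition $\mu$ is identified with its set of cells
$\{(i,j):j\ge1,\ 1\le i\le\mu_j\}$.
The cell $(i,j)$ has $\arm=\mu_j-i$ and $\leg=\mu'_i-j$, where $\mu'$ is the
conjugate partition. For real $x>0$, put
\begin{align*}
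\DINV^+_x(\mu)&=\#\{\text{cells of }\mu:\ 0\le x(\arm+1)-\leg<x+1\},\\
\DINV^-_x(\mu)&=\#\{\text{cells of }\mu:\ 0< x(\arm+1)-\leg\le x+1\}.
\end{align*}
Loehr and Warrington \cite{LW} proved bijectively that all these statistics
have the same distribution on the partitions of a given integer.

\subsection{Rational $q$-Catalan numbers}
Throughout, $a\ge2$. For $b\ge1$ coprime to $a$, let
\[
\Cat(a,b)_q=\frac1{[a+b]_q}\binom{a+b}{a}_q
=\frac1{[a]_q}\binom{a-1+b}{a-1}_q .
\]
This is a polynomial with nonnegative coefficients \cite{Haiman}.
Let $\mathcal D_{a,b}$ be the set of partitions all of whose cells satisfy
$ai+bj\le ab$. Their boundaries are the rational Dyck paths.
The next formula was conjectured in \cite{AHJ,ALW}. It is a specialization of
the rational shuffle theorem; see also \cite{Armstrong}.

\begin{theorem}[Mellit \cite{Mellit}]\label{mellit}
For coprime $a$ and $b$,
\[
\Cat(a,b)_q=\sum_{\mu\in\mathcal D_{a,b}}q^{|\mu|+\DINV^+_{a/b}(\mu)}.
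\]
\end{theorem}

The sets $\mathcal D_{a,b}$ grow with $b$, but the statistic changes at the
same time. So this formula leaves the following question unanswered.

\begin{conjecture}[Armstrong \cite{Armstrong}]\label{conj-mono}
If $b<c$ are positive integers coprime to $a$, then
$\Cat(a,c)_q-\Cat(a,b)_q$ has nonnegative coefficients.
\end{conjecture}

Johnson \cite{Johnson} proposed to explain $\Cat(a,b)_q$ through lattice
points. Armstrong strengthened the proposal as follows.
For $y\in\mathbb Z^{a-1}$, let $|y|=\sum_i y_i$ and $T(y)=\sum_i iy_i$. Put
\[
R=\{y\in\mathbb Z^{a-1}:a\mid T(y)\},\qquad
\Delta_b=\{y\in\mathbb Z_{\ge0}^{a-1}:|y|\le b\}.
\]
Thus $R$ is the root lattice of type $A_{a-1}$, written in the basis of
fundamental weights.

\begin{definition}
Let $N$ be a positive multiple of $a$.
A \emph{Johnson statistic of period $N$} is a map $J:R\to\mathbb Z$ such that
\begin{itemize}
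\item[(i)] $J(y+Nz)=J(y)+NT(z)$ for all $y\in R$ and $z\in\mathbb Z^{a-1}$;
\item[(ii)] $\sum_{y\in R\cap\Delta_b}q^{J(y)}=\Cat(a,b)_q$ for all $b\ge1$
coprime to $a$.
\end{itemize}
When $N=a$, it is called simply a \emph{Johnson statistic}.
\end{definition}

\begin{conjecture}[Armstrong \cite{Armstrong}, after Johnson \cite{Johnson}]
\label{conj-J}
A Johnson statistic exists for every $a$.
\end{conjecture}

Conjecture \ref{conj-J} implies Conjecture \ref{conj-mono}.
Armstrong \cite{Armstrong} proved it for $a\le20$, and we know of no later
improvement. We settle Conjecture \ref{conj-mono} completely, and we prove
Conjecture \ref{conj-J} for all but finitely many $a$.

\section{Main results}
\subsection{Definitions and statements}
Let $\mu$ be a nonempty partition with fewer than $a$ parts.
Turn a line about the point $(0,a)$ until it rests on $\mu$ from above.
It is then the line $x(\mu)\,i+j=a$, where
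\[
x(\mu)=\min_{(i,j)\in\mu}\frac{a-j}{i}.
\]
We define the \emph{tangent inversion number} of $\mu$ by
\[
\TINV(\mu)=\DINV^+_{x(\mu)}(\mu).
\]
We also set $x(\emptyset)=\infty$ and $\TINV(\emptyset)=0$.
This statistic depends on $a$ but not on $b$.

\begin{theorem}\label{main-equi}
For every $b\ge1$ coprime to $a$,
\[
\sum_{\mu\in\mathcal D_{a,b}}t^{|\mu|}q^{\DINV^+_{a/b}(\mu)}
=\sum_{\mu\in\mathcal D_{a,b}}t^{|\mu|}q^{\TINV(\mu)}.
\]
\end{theorem}

Taking $t=q$ and using Theorem \ref{mellit}, we obtain our main result.

\begin{theorem}\label{main-mono}
Conjecture \ref{conj-mono} is true. More precisely,
\[
\Cat(a,c)_q-\Cat(a,b)_q
=\sum_{\mu\in\mathcal D_{a,c}\setminus\mathcal D_{a,b}}q^{|\mu|+\TINV(\mu)}.
\]
\end{theorem}

\begin{theorem}\label{main-J}
The following statements hold.
\begin{itemize}
\item[\rm(a)] A Johnson statistic exists whenever $a$ is a prime power.
\item[\rm(b)] For every $a$, a Johnson statistic of period $N$ exists for all
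sufficiently large multiples $N$ of $a$.
\item[\rm(c)] There is a constant $a_0$ such that a Johnson statistic exists
for all $a\ge a_0$.
\end{itemize}
\end{theorem}

\begin{remark}
We have not computed $a_0$. Conjecture \ref{conj-J} therefore remains open for
those $a$ with $20<a<a_0$ that are not prime powers.
\end{remark}

Table \ref{table} illustrates Theorem \ref{main-equi}. Adding the row $|\mu|$
to the row of either statistic gives the exponents of
$\Cat(3,5)_q=1+q^2+q^3+q^4+q^5+q^6+q^8$.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccccccc}
\hline
$\mu$&$\emptyset$&$(1)$&$(2)$&$(1,1)$&$(2,1)$&$(3)$&$(3,1)$\\
\hline
$|\mu|$&0&1&2&2&3&3&4\\
$x(\mu)$&$\infty$&2&1&1&1&$2/3$&$2/3$\\
$\DINV^+_{3/5}$&0&1&2&1&3&2&4\\
$\TINV$&0&1&1&2&3&2&4\\
\hline
\end{tabular}
\caption{The statistics $\DINV^+_{3/5}$ and $\TINV$ on $\mathcal D_{3,5}$.}
\label{table}
\end{table}

\subsection{Expansions in $q^a$-binomial coefficients}
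Johnson's original conjecture \cite{Johnson} asks for an expansion of
$\Cat(a,b)_q$ with one term for each coset of $a\mathbb Z^{a-1}$ in $R$.
Summing a Johnson statistic over each coset gives such an expansion.

\begin{corollary}
Suppose that $a$ is a prime power or $a\ge a_0$, and let $J$ be a Johnson
statistic. For every $b\ge 1$ coprime to $a$,
\[
\Cat(a,b)_q=\sum_{\substack{y\in R\cap[0,a-1]^{a-1}\\ |y|\le b}}
q^{J(y)}\binom{a-1+\lfloor(b-|y|)/a\rfloor}{a-1}_{q^a}.
\]
\end{corollary}

\subsection{Structure of the paper}
Section \ref{s-class} compares $\DINV^+_x$ and $\DINV^-_x$ on small classes of
partitions, and Section \ref{s-rot} deduces Theorem \ref{main-equi}.
Section \ref{s-slab} reduces Theorem \ref{main-J} to a positivity problem,
whose extreme cases are supplied by Theorem \ref{main-mono}.
Parts (a), (b) and (c) are proved in Sections \ref{s-prime}, \ref{s-period}
and \ref{s-large}.

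\section{Equidistribution of $\DINV^+_x$ and $\DINV^-_x$ on a rank class}
\label{s-class}
Let $x=r/s$, where $r$ and $s$ are coprime positive integers.
The \emph{rank} of a lattice point or a cell $(i,j)$ is $ri+sj$.
Two partitions lie in the same \emph{rank class} if their cells have the same
multiset of ranks.

\begin{proposition}\label{class}
For every rank class $\mathcal C$,
\[
\sum_{\mu\in\mathcal C}q^{\DINV^+_x(\mu)}
=\sum_{\mu\in\mathcal C}q^{\DINV^-_x(\mu)}.
\]
\end{proposition}

In substance this is due to Loehr and Warrington \cite{LW}, and the multigraph,
tours and trees used below are theirs. A coarser form, for all partitions under
a line, also follows from \cite{BHMPS}; see \cite{BM}. We include a short proof
by last occurrences.

Consider the words with $e$ letters $E$ and $f$ letters $S$, where $e+f\ge1$
and $E>S$. The tail permutation of such a word is determined by its last
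letter. Deleting the last or the first letter gives the following lemma.

\begin{lemma}\label{tail}
Let $\beta=[e+f-1]_q!/([e]_q![f]_q!)$. The generating function of $\INV$ is
$\beta[e]_q$ on the words ending in $E$, and $\beta q^e[f]_q$ on those ending
in $S$. It is $\beta q^f[e]_q$ on the words beginning with $E$, and
$\beta[f]_q$ on those beginning with $S$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{class}]
The partitions in $\mathcal C$ have a common size $n$. Fix an integer $L>2n$.
Read the boundary of $\mu$ as a path from $(0,rL)$ to $(sL,0)$ with steps
$E=(1,0)$ and $S=(0,-1)$. Both endpoints have rank $M=rsL$, and all other
points of the path have smaller rank. Passing to ranks turns the path into a
closed walk from $M$, in which $E$ adds $r$ and $S$ subtracts $s$.

Let $e_v$ and $f_v$ count the steps $E$ and $S$ that leave rank $v$.
With $C(z)=\sum_{(i,j)\in\mu}z^{ri+sj}$, summing along columns and along rows
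gives
\[
\sum_v e_vz^{v+r}=\sum_{i=1}^{sL}z^{ri}+(1-z^{-s})C(z),\qquad
\sum_v f_vz^{v}=\sum_{j=1}^{rL}z^{sj}+(1-z^{-r})C(z).
\]
So the class $\mathcal C$ and the directed multigraph $G$ of the walk determine
each other. Thus $\mathcal C$ is the set of Eulerian tours of $G$ from $M$,
where parallel edges are not distinguished. The degree of a vertex $v$ is
\begin{equation}\label{balance}
d_v:=e_v+f_v=e_{v-r}+f_{v+s},
\end{equation}
and $d_M=1$.

The cells of $\mu$ correspond to the pairs formed by a step $E$ and a later
step $S$. If these steps leave the ranks $v$ and $w$, then
$w-v=r(\arm+1)-s\,\leg$. Let $c^+$, $c^0$ and $c^-$ count the cells with
$w-v=0$, with $0<w-v<r+s$ and with $w-v=r+s$, respectively.
Then $\DINV^\pm_x=c^0+c^\pm$.

(A) We show that $c^0$ is constant on $\mathcal C$.
Let $A(z)=\sum z^{w-v}$, summed over the cells. Let $B(z)$ be the same sum over
the pairs formed by a step $E$ and a later step $E$, and let
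$e(z)=\sum_v e_vz^v$. Add up the increments of $z^{\rm rank}$ after a step $E$
that leaves $v$, divide by $z^v$, and sum over all steps $E$. This gives
\[
(z^r-1)B(z)-(1-z^{-s})A(z)=z^Me(1/z)-sLz^r .
\]
Hence, up to terms that depend only on $G$,
\[
A(z)+z^{r+s}A(1/z)\quad\text{equals}\quad
\frac{z^r-1}{1-z^{-s}}\bigl(B(z)+B(1/z)\bigr).
\]
Now $B(z)+B(1/z)=e(z)e(1/z)-sL$, so the left side depends only on $G$.
Its coefficients of $z,\dots,z^{r+s-1}$ add up to $2c^0$.

(B) We show that $c^+$ and $c^-$ are equidistributed on $\mathcal C$.
At each vertex, list the steps that leave it, in order. Then $c^+$ is the sum
of $\INV$ over these departure words. By the theorem of van Aardenne-Ehrenfest
and de Bruijn \cite[\S5.6]{Stanley}, a family of departure words comes from a
tour exactly when the last letters at the vertices $v\ne M$ form a spanning
tree directed towards $M$.

Lemma \ref{tail} and the matrix-tree theorem now give
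\[
\sum_{\mathcal C}q^{c^+}=P\det\Lambda^+,\qquad
P=\prod_{v\in G}\frac{[d_v-1]_q!}{[e_v]_q!\,[f_v]_q!}.
\]
Here $\Lambda^+$ is indexed by the vertices other than $M$, and its only
possibly nonzero entries are
\[
\Lambda^+_{v,v}=[d_v]_q,\qquad
\Lambda^+_{v,v+r}=-[e_v]_q,\qquad
\Lambda^+_{v,v-s}=-q^{e_v}[f_v]_q .
\]

Likewise $c^-$ is the sum of $\INV$ over the words of arriving steps. Their
first letters must form a spanning tree directed away from $M$. We get
$\sum_{\mathcal C}q^{c^-}=P\det\Lambda^-$, with the same $P$ and with
\[
\Lambda^-_{v,v}=[d_v]_q,\qquad
\Lambda^-_{v,v+r}=-q^{f_{v+r+s}}[e_v]_q,\qquad
\Lambda^-_{v,v-s}=-[f_v]_q .
\]
Put $g_v=\sum_{i\ge0}e_{v-is}$. Then $g_v-g_{v-s}=e_v$, and \eqref{balance}
gives $g_{v+r}-g_v=f_{v+r+s}$. Therefore
$\Lambda^-_{v,w}=q^{g_w-g_v}\Lambda^+_{v,w}$ for all $v$ and $w$, so the two
determinants agree.
\end{proof}

\section{Equidistribution of $\DINV^+_{a/b}$ and $\TINV$ on $\mathcal D_{a,b}$}
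\label{s-rot}
The rank class plays the part that the tail permutation plays in \cite{Liu}.
It determines whether a partition lies under a line $xi+j=a$, so
Proposition \ref{class} restricts to the partitions under that line.

\begin{proof}[Proof of Theorem \ref{main-equi}]
For real $x>0$, put
\[
F(x)=\sum_{\mu:\ x(\mu)>x}t^{|\mu|}
\bigl(q^{\DINV^+_x(\mu)}-q^{\TINV(\mu)}\bigr).
\]
Only finitely many partitions occur on an interval $[x_0,\infty)$ with $x_0>0$.
On such an interval $F$ is a right-continuous step function, with finitely many
possible jumps, all at rational points. Its left limit at $x=r/s$ is
\[
F(x-)=\sum_{\mu:\ x(\mu)\ge x}t^{|\mu|}
\bigl(q^{\DINV^-_x(\mu)}-q^{\TINV(\mu)}\bigr).
\]
The condition $x(\mu)\ge x$ says that every cell has rank at most $sa$.
So this sum runs over a union of rank classes, and $|\mu|$ is constant on each
of them. By Proposition \ref{class} we may replace $\DINV^-_x$ by $\DINV^+_x$.
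The terms with $x(\mu)=x$ then vanish, so $F(x-)=F(x)$.

Thus $F$ is constant. For $x\ge a$ only the empty partition occurs, and hence
$F=0$. Finally, since $\gcd(a,b)=1$, no cell satisfies $ai+bj=ab$. So
$\mathcal D_{a,b}=\{\mu:x(\mu)>a/b\}$, and the theorem is the equation
$F(a/b)=0$.
\end{proof}

\section{Johnson statistics and slabs}\label{s-slab}
Fix a positive multiple $N$ of $a$. Put $K=N-1$, $H=(a-1)K$ and
$\mathcal B=\{0,\dots,K\}^{a-1}$, and let
\[
Y_k(q)=\sum_{y\in\mathcal B,\ |y|=k}q^{T(y)} .
\]
For $c\ge1$ coprime to $a$, let $c'$ be the largest integer below $c$ that is
coprime to $a$. Thus $c-c'\le a$, and $c'=-1$ when $c=1$.
The set $\{y\in\mathcal B:c'<|y|\le c\}$ is called a \emph{slab}.
Since $H\equiv1\pmod a$, the slabs with $c\le H$ partition $\mathcal B$. Define
\[
\Gamma_c(q)=\frac{Y_{c'+1}(q)+\cdots+Y_c(q)}{[a]_q}.
\]
For $N=a$ these are Armstrong's Catalan germs, and the next lemma is his
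reduction \cite{Armstrong}.

\begin{lemma}\label{germ}
Each $\Gamma_c$ lies in $\mathbb Z[q]$. If all of them have nonnegative
coefficients, then a Johnson statistic of period $N$ exists.
\end{lemma}
\begin{proof}
For $b\ge1$ coprime to $a$ we have
$\sum_{y\in\Delta_b}q^{T(y)}=[a]_q\Cat(a,b)_q$.
Set $\Cat(a,b)_q=0$ for $b<0$. Inclusion--exclusion over the conditions
$y_i\ge N$ gives
\begin{equation}\label{incl}
\sum_{c\le b}\Gamma_c(q)=\sum_{I\subseteq\{1,\dots,a-1\}}
(-1)^{|I|}q^{N\sum_{i\in I}i}\,\Cat(a,b-N|I|)_q ,
\end{equation}
which proves the first claim.

It follows that $T$ is uniformly distributed modulo $a$ on each slab. So the
slab of $c$ has $\Gamma_c(1)$ points in $R$. Define $J$ on these points so that
its generating function is $\Gamma_c$, and extend $J$ to $R$ by condition (i).
Then
\[
\sum_{y\in R\cap\Delta_b}q^{J(y)}
=\sum_{z\in\mathbb Z_{\ge0}^{a-1}}q^{NT(z)}\sum_{c\le b-N|z|}\Gamma_c(q)
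=\frac1{[a]_q}\sum_{y\in\Delta_b}q^{T(y)},
\]
because each $b-N|z|$ is coprime to $a$. This is condition (ii).
\end{proof}

\begin{lemma}\label{reduce}
Suppose that some $\Gamma_c$ has a negative coefficient. Then there are $c$ and
$m$ such that
\[
[q^m]\Gamma_c<0,\qquad m\le ac/2,\qquad c\ge N,\qquad c'<H-N .
\]
If also $c-c'\le N/2$, then $K/2\le k\le H-K/2$ for all $k$ with $c'<k\le c$.
\end{lemma}
\begin{proof}
The reflection $y_i\mapsto K-y_i$ sends $T$ to $aH/2-T$. It maps the slab of
$c$ onto the slab of $\bar c=H-1-c'$. Hence
$[q^m]\Gamma_c=[q^{\bar m}]\Gamma_{\bar c}$, where $\bar m=aH/2-(a-1)-m$.
If $m>ac/2$, then $\bar m<a(H-c)/2\le a\bar c/2$. So we may assume
$m\le ac/2$.

If $c<N$, then \eqref{incl} gives $\Gamma_c=\Cat(a,c)_q-\Cat(a,c')_q$, which is
nonnegative by Theorem \ref{main-mono}. Therefore $c\ge N$, and in the same way
$\bar c\ge N$. The last assertion follows from these two bounds.
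\end{proof}

From now on $Y_k/[a]_q$ is expanded as a power series in $q$.
Let $T_0(k)$ be the lowest exponent in $Y_k$. It is attained at the point
$y^*=(K,\dots,K,*,0,\dots,0)$ with $|y^*|=k$.

\begin{lemma}\label{hop}
Let $a\ge3$ and $K/2\le k\le H-K/2$. Then $[q^m](Y_k/[a]_q)\ge0$ for all
$m\le T_0(k)+K/2$.
\end{lemma}
\begin{proof}
Since $y^*_1\ge K/2\ge y^*_{a-1}$, there is a $j$ with
$y_j^*\ge K/2\ge y^*_{j+1}$. Let $y\in\mathcal B$ have $|y|=k$. The weight
$T(y)$ is the total of the partial sums $y_i+\cdots+y_{a-1}$, and $y^*$
minimizes each of them. Hence $|y_i-y_i^*|\le T(y)-T_0(k)$ for all $i$.

If $T(y)<T_0(k)+K/2$, we can therefore move one unit from $y_j$ to $y_{j+1}$.
This move is injective and raises $T$ by one. So $(1-q)Y_k$ has nonnegative
coefficients up to degree $T_0(k)+K/2$. Now divide by $1-q^a$.
\end{proof}

\section{Johnson statistics for prime powers}\label{s-prime}
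The argument here is a graded version of a standard one on symmetric powers in
characteristic $p$; compare Almkvist and Fossum \cite{AF}. We use two facts
about a finite-dimensional Hopf algebra: its projective modules are injective,
and the tensor product of any module with a free module is free.

\begin{proof}[Proof of Theorem \ref{main-J}(a)]
Let $a=N$ be a power of the prime $p$. Let $D$ be the Hopf algebra dual to
$\mathbb F_p[s]/(s^a)$, where $s$ is primitive, and let
$\partial_0,\dots,\partial_{a-1}$ be the basis dual to the powers of $s$.
Giving $\partial_j$ weight $-j$ makes $D$ a graded local algebra. Put
\[
A=\mathbb F_p[z_0,\dots,z_{a-1}]/(z_0^a,\dots,z_{a-1}^a),
\]
where $z_i$ has degree $1$ and weight $i$, and let $A_c$ be the part of degree
$c$. The substitution $z_i\mapsto\sum_j\binom ij s^jz_{i-j}$ fixes each $z_i^a$
modulo $s^a$. Letting $\partial_j$ extract the coefficient of $s^j$ therefore
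makes $A$ a $D$-module algebra, in which $z_0$ is invariant.

Since $\binom{a-1}{j}\equiv(-1)^j\pmod p$, the module $A_1$ is free on
$z_{a-1}$. The map $f\mapsto\sum_i\partial f/\partial z_i\otimes z_i$ from $A_c$
to $A_{c-1}\otimes A_1$ is well defined and $D$-linear. Following it by
multiplication sends $f$ to $cf$. So $A_c$ is projective whenever $p\nmid c$.

Let $p\nmid c$ and $g=c-c'$. The module $Q=(A/z_0^gA)_c$ has weight generating
function $[a]_q\Gamma_c(q)$, and there is a finite exact sequence
\[
\cdots\to A_{c'-a}\xrightarrow{\ z_0^{g}\ }A_{c-a}
\xrightarrow{\ z_0^{a-g}\ }A_{c'}\xrightarrow{\ z_0^{g}\ }A_c\to Q\to0 .
\]
All terms before $Q$ are projective, hence injective. So the sequence splits,
starting from its left end, and $Q$ is projective. As $D$ is graded and local,
$Q$ is free on homogeneous generators. Each generator contributes a power of
$q$ times $[a]_q$. Thus $\Gamma_c$ has nonnegative coefficients, and
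Lemma \ref{germ} applies.
\end{proof}

\section{Johnson statistics of large period}\label{s-period}
A \emph{ribbon} is a set of $a$ points on which $T$ takes $a$ consecutive
values. We cover almost all of a slab by ribbons.

\begin{proof}[Proof of Theorem \ref{main-J}(b)]
By part (a) we may assume $a\ge5$. In this proof all constants may depend on
$a$. Suppose that $N$ is large and that $c,m$ are as in Lemma \ref{reduce}.
By Lemma \ref{hop}, some $k$ with $c'<k\le c$ satisfies
\[
T_0(k)+K/2<m\le ak/2+a^2 .
\]

Moving units from $y_1$ to $y_2$ divides the slab into strings, along which $T$
rises by one at each step. Cut each string into ribbons, starting from its
lowest point and leaving fewer than $a$ points. Whether a point is left depends
only on $(y_1,y_2)$. So we may repeat the process on the remaining points with
$(y_3,y_4)$, then with $(y_5,y_6)$, and so on.

A point left at the end is determined, up to $O(1)$ choices, by the sums of
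these pairs and by the unpaired coordinate, if there is one. Since $|y|$ has at
most $a$ values, $O(N^{\lceil(a-1)/2\rceil-1})$ points are left. Each
contributes at least $-1$ to $[q^m]\Gamma_c$. A ribbon contributes $1$ if it
starts at weight $m$, and $0$ otherwise.

There is a real point with $|y|=k$ and $T(y)=m$ whose coordinates lie in
$[\varepsilon N,K-\varepsilon N]$, for some $\varepsilon=\varepsilon(a)>0$.
Indeed, the constant vector with sum $k$ has $T=ak/2$, and its coordinates lie
in $[K/(2a),K-K/(2a)]$. If $m>ak/2$, perturb it by $O(1)$. Otherwise take a
convex combination with $y^*$; the constant vector receives a coefficient of at
least $a^{-2}$.

Near this point, choose integers $y_1\equiv-1$ and $y_2\equiv0\pmod a$ and
arbitrary integers $y_i$ for $i\ge5$. The equations $|y|=k$ and $T(y)=m$ then
determine integers $y_3$ and $y_4$. Each resulting point starts a ribbon,
because its position $\min(y_2,K-y_1)$ in its string is divisible by $a$ and it
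is far from the upper end. The number of these points is at least a positive
constant times $N^{a-3}$.

Since $a-3>\lceil(a-1)/2\rceil-1$, we get $[q^m]\Gamma_c>0$ for large $N$.
This is a contradiction, so Lemma \ref{germ} applies.
\end{proof}

\section{Johnson statistics for large $a$}\label{s-large}
In this section $N=a$, so $K=a-1$. The constants in $O$, $\ll$, $\gg$ and
$\asymp$ are absolute, and $\delta$ denotes a small positive absolute constant.
We write $\|\beta\|$ for the distance from $\beta$ to $2\pi\mathbb Z$.

\begin{proposition}\label{large}
Let $a$ be sufficiently large, and let $K/2\le k\le H-K/2$. Then
$[q^m](Y_k/[a]_q)\ge0$ for all $m\le ak/2+a^{5/4}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main-J}(c)]
Let $a$ have $\ell$ distinct prime factors. By inclusion--exclusion, any $n$
consecutive integers include more than $n2^{-\ell}-2^{\ell}$ that are coprime
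to $a$. So $c-c'\le4^\ell\le a^{1/4}$ for large $a$. If $c$ and $m$ were as in
Lemma \ref{reduce}, Proposition \ref{large} would apply to every $k$ with
$c'<k\le c$ and give $[q^m]\Gamma_c\ge0$. Hence all $\Gamma_c$ are nonnegative,
and Lemma \ref{germ} applies.
\end{proof}

We prove Proposition \ref{large} by exponential tilting and a local limit
estimate. Melczer, Panova and Pemantle \cite{MPP} used this method for
$q$-binomial coefficients.

\begin{lemma}\label{geom}
Let $\eta$ take the values $s=0,\dots,a-1$ with probabilities $p_s$
proportional to $e^{ws}$. Let $V$ be its variance and $\varphi$ its
characteristic function, and put $\rho=|w|+1/a$. Then:
\begin{itemize}
\item[\rm(i)] $V\asymp\rho^{-2}$ if $|w|\le3$, and $V\asymp e^{-|w|}$ if
$|w|\ge3$;
\item[\rm(ii)] $\E|\eta-\E\eta|^3\ll V+V^{3/2}$;
\item[\rm(iii)] $|\varphi(\beta)|\le\exp(-\delta\min(1,V\|\beta\|^2))$ and
$|\varphi(\beta)|\ll\rho/\|\beta\|$.
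\end{itemize}
\end{lemma}
\begin{proof}
By symmetry we may take $w\le0$. If $|w|\le3$, then $p_s\ll\rho e^{-\rho s}$
for all $s$, and $p_s\gg\rho$ for $s<\max(2,1/\rho)$. If $|w|\ge3$, then
$p_s\asymp e^{-|w|s}$. These bounds give (i) and (ii). They give the first part
of (iii) through the identity
\[
1-|\varphi(\beta)|^2=\sum_{s,s'}p_sp_{s'}\bigl(1-\cos((s-s')\beta)\bigr).
\]
Since the $p_s$ decrease, summation by parts gives
$|\varphi(\beta)|\ll p_0/\|\beta\|\ll\rho/\|\beta\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
By Lemma \ref{hop} we may assume $m>T_0(k)+K/2$.

(A) \emph{The tilt.}
For $t\ge0$, let $y_1,\dots,y_{a-1}$ be independent, where $y_i$ has the law of
Lemma \ref{geom} with parameter $w_i=\nu-ti$. Choose $\nu=\nu(t)$ so that
$\E|y|=k$, and put $M(t)=\E T(y)$. Then $M(0)=ak/2$ and
\[
|M'(t)|=\operatorname{Var}T-
\frac{\operatorname{Cov}(T,|y|)^2}{\operatorname{Var}|y|}\le a^5 .
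\]

For $0<t\le1$, put $f=\nu/t$. Let $\tilde y_i=y_i$ for $i\ge f$ and
$\tilde y_i=K-y_i$ for $i<f$. Then $T(y)-f|y|$ is a constant plus the
nonnegative quantity $\sum_i|i-f|\tilde y_i$. Hence
\[
M(t)-T_0(k)\le\sum_{i\ne f}\frac{|i-f|}{e^{t|i-f|}-1}\ll t^{-2}.
\]
If $m\ge M(a^{-6})$, take $t=a^{-6}$; then $|m-M(t)|\le a^{5/4}+1$.
Otherwise the last bound lets us choose $t$ with $M(t)=m$ and
$a^{-6}<t\ll a^{-1/2}$. This $t$ is fixed from now on.

(B) \emph{The variances.}
Let $j$ minimize $|w_j|$. The bounds on $k$ rule out that all $w_i<-2$ or that
all $w_i>2$. Consecutive $w_i$ differ by $t\le1$, so $|w_j|\le2$. Also
$|w_i|\asymp|w_j|+t|i-j|$ for all $i$. Put
\[
u=|w_j|+\frac1a,\quad W=\min\Bigl(a,\frac1t\Bigr),\quad h=u+tW,\quad
S=\frac{W^{3/2}}h,\quad \omega=W^{1/100}.
\]
Then $W\gg\sqrt a$ and $h\le4$. By Lemma \ref{geom}, the variance $V_i$ of
$y_i$ satisfies
\begin{equation}\label{var}
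V_i\ll\frac{e^{-t|i-j|/2}}{(u+t|i-j|)^2}\ \text{ for all }i,\qquad
V_i\asymp\frac1{(u+t|i-j|)^2}\ \text{ for }|i-j|\le W .
\end{equation}
In particular $V_i(i-j)^2\ll(W/h)^2e^{-t|i-j|/2}$, and summing gives
\begin{equation}\label{mom}
\sum_iV_i(i-j)^2\ll S^2,\qquad
\sum_i(V_i+V_i^{3/2})|i-j|^3\ll S^3W^{-1/2}.
\end{equation}
At least $W/3$ consecutive indices have $V_i\gg h^{-2}$. So
$\sum_iV_i(i-i_0)^2\gg S^2$ for every real $i_0$.

(C) \emph{The integral.}
For a real $i_0$ to be chosen below, put $\beta_i=\alpha+(i-i_0)\theta$ and
\[
\Phi(\alpha,\theta)=\prod_i\varphi_i(\beta_i),\qquad
\varphi_i(\beta)=\E e^{\ii\beta(y_i-\E y_i)} .
\]
Apply Cauchy's formula to the generating function of $(|y|,T(y))$ on
$\mathcal B$, divided by $[a]_q$. It shows that $[q^m](Y_k/[a]_q)$ is a
positive multiple of
\[
I=\int_{-\pi}^{\pi}\!\int_{-\pi}^{\pi}
\Phi(\alpha,\theta)\kappa(\theta)\,d\alpha\,d\theta,\qquad
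\kappa(\theta)=e^{\ii\theta(M(t)-m)}
\frac{[a]_{e^{-t}}}{[a]_{e^{-t+\ii\theta}}}.
\]
The choice of $i_0$ does not affect $I$, because $\Phi$ has period $2\pi$ in
$\alpha$.

We have $|\kappa|\le a^7$ everywhere. The ratio
$[a]_{e^{-t+\ii\theta}}/[a]_{e^{-t}}$ is the characteristic function of a
nonnegative variable of mean at most $W$, so it is $1+O(W|\theta|)$. Moreover
$M(t)\ne m$ occurs only when $W=a$. Hence
\begin{equation}\label{kappa}
\kappa(\theta)=1+O(\omega^{-24})\qquad\text{for }|\theta|\le\omega/S .
\end{equation}

(D) \emph{Decay of $\Phi$.}
Let $L$ be an integer with $2\le L\le W/3$. We claim that
\begin{equation}\label{decay}
|\Phi(\alpha,\theta)|\le\exp\left(-\delta L\min\left(1,
\frac{(\|\beta_j\|+L|\theta|)^2}{(u+tL)^2}\right)\right).
\end{equation}
One side of $j$ contains at least $L$ indices. We write them as
$j+1,\dots,j+L$, the other case being the same. The function
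$\psi(\beta)=\min(1,\|\beta\|/(u+tL))$ is even and subadditive. Put
$\Sigma=\sum_{d=1}^L\psi(\beta_{j+d})$.

From $\beta_j=2\beta_{j+d}-\beta_{j+2d}$ we get $L\psi(\beta_j)\ll\Sigma$.
From $d\theta=\beta_{j+d}-\beta_j$ we then get
$\sum_{d=1}^L\psi(d\theta)\ll\Sigma$. A fixed proportion of the $d\le L$ have
$\|d\theta\|\gg\min(1,L|\theta|)$, and $u+tL\le4$. Therefore
\[
\Sigma\gg L\min\bigl(1,(\|\beta_j\|+L|\theta|)/(u+tL)\bigr).
\]
Lemma \ref{geom}(iii), \eqref{var} and the Cauchy--Schwarz inequality give
$|\Phi|\le\exp(-\delta\Sigma^2/L)$. This proves \eqref{decay}.

Call a region \emph{negligible} if $|\Phi|\le e^{-\delta\omega}$ on it. Its
contribution to $I$ is smaller than any fixed power of $1/a$, whereas the main
terms below are at least $a^{-O(1)}$. Taking $L=\lfloor W/3\rfloor$ shows that
the region $|\theta|>\omega/S$ is negligible. We now assume
$|\theta|\le\omega/S$ and consider two cases.

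\medskip
\noindent\textbf{Case 1:} $u\ge t\omega^{20}$.
Put $W_0=\min(W,u/t)$, so that $W_0\ge\omega^{20}$. By \eqref{var}, the
variance $\tau^2=\sum_iV_i$ of $|y|$ satisfies $\tau^2\asymp W_0/u^2$.
Choose $i_0=\sum_i iV_i/\tau^2$. Then
\[
\sum_iV_i\beta_i^2=\tau^2\alpha^2+\sigma^2\theta^2,\qquad
\sigma^2=\sum_iV_i(i-i_0)^2\asymp S^2 .
\]
By \eqref{mom} and the Cauchy--Schwarz inequality, $|i_0-j|\tau\ll S$. Thus
$|\beta_j-\alpha|\ll\omega/\tau$. Now \eqref{decay} with
$L=\lfloor W_0/3\rfloor$ shows that the region $|\alpha|>C\omega/\tau$ is
negligible, for a suitable constant $C$.

On the remaining rectangle, Lemma \ref{geom}(ii) and \eqref{mom} give
\[
\sum_i|\beta_i|^3\,\E|y_i-\E y_i|^3\ll
\frac{\omega^3}{u\tau}+\frac{\omega^3}{\sqrt W}\ll\omega^{-7}.
\]
Replacing the factors $\varphi_i$ one at a time by Gaussian factors, we obtain
\[
\Phi(\alpha,\theta)=e^{-(\tau^2\alpha^2+\sigma^2\theta^2)/2}+O(\omega^{-7}).
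\]
The rectangle has area $O(\omega^2/(\tau\sigma))$. With \eqref{kappa} this
yields $I=(2\pi+o(1))/(\tau\sigma)>0$.

\medskip
\noindent\textbf{Case 2:} $u<t\omega^{20}$.
Here $|y|$ need not be close to Gaussian. Choose $i_0=j$, so that
$\beta_j=\alpha$. By \eqref{decay} with $L=\lceil\omega^{20}\rceil$, the region
$|\alpha|>t\omega^{20}$ is negligible.

Call $i$ \emph{near} if $|i-j|\le\omega^{70}$, and \emph{far} otherwise.
On the remaining rectangle, \eqref{var} gives
\[
\sum_{i\ \rm near}V_i(i-j)^2\theta^2\ll\omega^{-28},\qquad
\sum_{i\ \rm far}V_i\alpha^2\ll\omega^{-30}.
\]
We keep the factor $\varphi_j(\alpha)$, drop $\theta$ from the other near
factors, and drop $\alpha$ from the far factors. By the two bounds above, this
changes $\Phi$ by $O(\omega^{-14}|\varphi_j(\alpha)|)$.

By \eqref{mom}, the product of the far factors is now
$e^{-\sigma^2\theta^2/2}+O(\omega^3W^{-1/2})$, where
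$\sigma^2=\sum_{i\ \rm far}V_i(i-j)^2\asymp S^2$. Comparing with the case
$\theta=0$ and using \eqref{kappa}, we find
\begin{equation}\label{split}
\Phi(\alpha,\theta)\kappa(\theta)
=\Phi(\alpha,0)e^{-\sigma^2\theta^2/2}+O(\omega^{-14}|\varphi_j(\alpha)|).
\end{equation}
Lemma \ref{geom}(iii) gives $\int_{-\pi}^\pi|\varphi_j|\ll u\log a$. So the
error in \eqref{split} contributes $O(\omega^{-13}uS^{-1}\log a)$ to $I$.

For the main term we use
$\int_{-\pi}^{\pi}\Phi(\alpha,0)\,d\alpha=2\pi\,\mathbb P(|y|=k)$.
The law of $|y|$ is a convolution of log-concave laws, so it is log-concave,
and its mean is $k$. By Jensen's inequality, $-\log\mathbb P(|y|=k)$ is at most
the entropy of $|y|$. An integer-valued variable of variance $\tau^2$ has
entropy at most $\frac12\log(2\pi e(\tau^2+\frac1{12}))$. By \eqref{var},
\[
\tau^2\ll u^{-2}+(ut)^{-1}\ll\omega^{20}u^{-2}.
\]
Hence $\mathbb P(|y|=k)\gg u\omega^{-10}$, and the main term is
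$\gg\omega^{-10}uS^{-1}$. This exceeds the error for large $a$, so $I>0$ in
this case too.
\end{proof}

\end{document}
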